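\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\rk}{\operatorname{rk}}
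\newcommand{\ori}{\mathrm{or}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\DBV}{D_{\mathrm{BV}}}
\newcommand{\wOmega}{\widehat{\Omega}}
\newcommand{\wSym}{\widehat{\Sym}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Linfty}{\texorpdfstring{$L_\infty$}{L-infinity}}

\title{From $L_\infty$ spaces to partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An integral is constructed for perturbative Batalin--Vilkovisky theories presented as $L_\infty$ spaces over dg manifolds. It produces global partition functions, well defined modulo $O(\hbar^\infty)$, for moduli spaces of classical solutions with arbitrary derived singularities and with stabilizers of varying dimension. The integral is invariant under changes of gauge fixing, BV pushforwards, and weak equivalences of the base. It specializes both to oscillatory integrals and to virtual fundamental classes. Moreover, the BV complex of a versal family is identified with the twisted de Rham complex of a single function on a finite-dimensional manifold.
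\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Perturbative quantization in the Batalin--Vilkovisky (BV) formalism attaches to each classical solution of a gauge theory a formal half-density on a finite-dimensional space of residual fields. When the solution moves in a family, these half-densities are tied together by the differential quantum master equation. The \emph{globalization problem} asks how to assemble them into a single partition function. It goes back to the work of Axelrod and Singer on Chern--Simons theory \cite{AS92,Axe95}, and has been studied extensively for families parameterized by a smooth manifold \cite{Cos11,BCM12,GLL17,CMW19,IM19}. In particular, Mnev and Wernli \cite{MW25} construct a volume form on the smooth irreducible locus of the moduli space of flat connections, and show that it determines the perturbative family up to an exact term.

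At a singular point of the moduli space, no such volume form can exist. The dimension of the space of zero modes jumps, and stabilizers appear. Already in finite dimensions, the answer involves fractional powers and logarithms of $\hbar$. For a smooth action it need not have an expansion of this type at all, and it is not determined by the Taylor series of the action at the classical solutions (Example \ref{flatex}). In complex geometry, vanishing cycles and their relation to BV quantization describe the complex in which the integrand should live \cite{BBDJS15,Pri19,GS23}. What the globalization problem requires in addition is the integral itself.

Cattaneo and Jiang \cite{CJ26} extend Costello's $L_\infty$ spaces from smooth manifolds to dg manifolds, and prove that they are equivalent to transitive $L_\infty$ algebroids. One of their main motivations is the globalization problem for moduli spaces with derived and stacky singularities, which they leave to future work. The present paper solves this problem for theories without ghosts for ghosts. It turns out that a perturbative family over a dg manifold contains enough information to determine the partition function modulo $O(\hbar^\infty)$, and that the associated $L_\infty$ algebroid controls how it is to be integrated.

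\subsection{Main results}

A \emph{BV space} over a dg manifold $\sM$ is an $L_\infty$ space $B\fg$ whose differential is generated by a solution of the differential classical master equation on a bundle $V$ of fields, ghosts, and their antifields. It has a \emph{BV complex} $\sB$. Solutions of the differential quantum master equation and their observables are cocycles of $\sB$.

Let $\sL$ be the $L_\infty$ algebroid corresponding to $B\fg$. At each point $z$ of the classical locus $Z$ of $\sM$, its fiber is a complex $\sL_z$. We call $B\fg$ \emph{admissible of rank $r$} if
\[
r=\dim H^0(\sL_z)-\dim H^1(\sL_z)
\]
is independent of $z$, and \emph{versal} if in addition $H^1(\sL_z)=0$ for all $z$. A family parameterized by the derived moduli space itself is versal of rank $0$. A family parameterized by an atlas of the derived moduli stack is versal, and $r$ is the relative dimension of the atlas. Neither condition restricts the singularities of $Z$.

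Let $\bbA$ denote the ring of complex functions of $\hbar\in(0,1]$ that are bounded by a power of $\hbar^{-1}$, modulo those that are $O(\hbar^\infty)$. Our first main result is the following.

\begin{thm}[Theorems \ref{integral}, \ref{deform}, \ref{base}, and \ref{push}]
Every oriented admissible BV space of rank $r$ has a canonical integral
\[
\int_{B\fg}\colon H^r_c(M;\sB)\longrightarrow\bbA .
\]
It is invariant under deformations (in particular, changes of gauge fixing), under weak equivalences of the base dg manifold, and under BV pushforwards.
\end{thm}

The integral is given by the explicit formula \eqref{formula}. For the Taylor expansion of a finite-dimensional gauge theory along its derived critical locus, it returns the oscillatory integral, for every smooth action and every Lie algebra of symmetries (Proposition \ref{normal}). For cohomological theories, it is the pairing with the virtual fundamental class (Example \ref{virtual}). Without admissibility, deformation invariance fails (Example \ref{sharp}).

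For versal families, the whole BV complex can be globalized. This is our second main result.

\begin{thm}[Theorems \ref{reduction}, \ref{expansion}, and \ref{gluing}]
Let $B\fg$ be an oriented versal BV space. There are a finite-dimensional manifold $N$ and a function $\sigma$ on $N$ with critical set $Z$ such that $\sB$ is quasi-isomorphic, up to a shift, to the completed twisted de Rham complex of $(N,\sigma)$. Under this quasi-isomorphism, the integral is
\[
\beta\longmapsto\int_N\beta\,\ee^{i\sigma/\hbar}.
\]
For analytic families, it has an asymptotic expansion in rational powers of $\hbar$ and powers of $\log\hbar$. Moreover, the integrals of locally defined versal families glue whenever the families are related by BV pushforwards and deformations.
\end{thm}

When $\sM$ is a smooth moduli space and $V$ consists of the zero modes, one can take $N=M$, and the theorem gives the type of volume form and of reconstruction statement found in \cite{BCM12,MW25}.

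The proofs combine several known ideas. Half-densities are turned into differential forms by the odd Fourier transform \cite{Wit90,Sch93}. The first two steps in the proof of Theorem \ref{model} are a smooth analogue of the comparison between completed derived de Rham cohomology and the de Rham cohomology of a formal completion \cite{Bha12}. The redundancy between the background and the fluctuation is removed as in the method of collective coordinates \cite{GS75}, by means of a Mathai--Quillen form \cite{MQ86,AJ90}. The main new ingredient is Lemma \ref{estimate}. It shows that $\sL$ singles out a convex set of such gauges, for each of which the phase controls the distance to the \emph{derived} locus of solutions. An estimate of H\"ormander \cite{Hor90} then gives the formal integrand an actual integral.

\subsection{Scope and applications}

The input of our construction is a solution of the differential master equation on residual fields. Producing this input from a Lagrangian involves renormalization and the cancellation of anomalies. That step depends on the theory and is not treated here. Once it has been carried out, even locally on the moduli space, our results supply the global partition function and its independence of the choices. We do not treat theories with ghosts for ghosts.

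\subsection{Notation}

Manifolds are real, smooth, and second countable, and vector bundles have constant finite rank. We follow \cite{CJ26} for dg manifolds and $L_\infty$ spaces.

\begin{description}[leftmargin=3cm, labelsep=1cm]
\item[$\sM$] Dg manifold with underlying manifold $M$
\item[$\wOmega_\sM$] Completed forms on $\sM$, with $D_\sM=\mathrm d+L_{Q_\sM}$
\item[$\bbK$] The field $\bbC((\hbar^{1/2}))$
\item[$\ori(E)$] Orientation local system of a vector bundle $E$
\item[$a\lesssim b$] Each point of $Z$ has a neighborhood on which $a\le Cb$
\item[$a\asymp b$] Both $a\lesssim b$ and $b\lesssim a$
\end{description}

\section{BV spaces over dg manifolds}

In this section, we define the families to be integrated and describe their $L_\infty$ algebroids and BV complexes.

\subsection{Classical families}

Let $\sM$ be a dg manifold. Write $\sO_\sM\cong\Sym(E^\vee)$ with $E=E_1\oplus E_2\oplus\cdots$, and let $(x,\theta)$ be local coordinates, the $\theta$ being those of negative degree. On functions of degree $-1$, the vector field $Q_\sM$ is contraction with a section $s$ of $E_1$. The \emph{classical locus} of $\sM$ is
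\[
Z\coloneqq s^{-1}(0)\subset M.
\]
We grade $\wOmega_\sM$ by total degree. The de Rham differentials of the coordinates of degree $-1$ have degree $0$, and we denote them by $e$.

Let $V_{-1}$ and $V_0$ be Euclidean vector bundles on $M$ of ranks $k$ and $n$, with metric connections. Set
\[
V=V_{-1}\oplus V_0\oplus V_1\oplus V_2,\qquad V_1=V_0^\vee,\quad V_2=V_{-1}^\vee .
\]
Local orthonormal frames give fiber coordinates $c,y,y^+,c^+$ of degrees $1,0,-1,-2$. We put $\fg[1]=\wOmega_\sM\otimes V$ and
\[
\CE(\fg)=\wSym_{\wOmega_\sM}(\fg[1]^\vee).
\]
This algebra is complete for the filtration by \emph{weight}, the sum of the form degree and the polynomial degree in $V$. Its only generators of positive degree, $dx$ and $c$, are odd. Hence each graded piece of $\CE(\fg)$ is locally a free module of finite rank over $C^\infty_M[[e,y]]$.

The BV Laplacian is
\[
\Delta=\frac{\partial}{\partial y}\cdot\frac{\partial}{\partial y^+}-\frac{\partial}{\partial c}\cdot\frac{\partial}{\partial c^+}.
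\]
Its bracket is normalized so that, for even $f$,
\begin{equation}\label{conj}
\ee^{-f}\circ\Delta\circ\ee^{f}=\Delta+\{f,\cdot\}+\Delta f+\tfrac12\{f,f\}.
\end{equation}
In particular, $\{f,y\}=\partial_{y^+}f$ and $\{f,y^+\}=\partial_yf$. In a local orthonormal frame, the connection acts on $\CE(\fg)$ as $D_\sM+\{\Gamma,\cdot\}$, where $\Gamma$ is bilinear in $(y,c)$ and $(y^+,c^+)$. Since the connection is metric, $\Delta\Gamma=0$.

\begin{defn}\label{BVspace}
A \emph{BV space} over $\sM$ is a bundle $V$ as above, together with a real element $S\in\CE(\fg)$ of degree $0$, such that
\begin{enumerate}
\item the part of $S$ that is linear in $V$ has coefficients in $\wOmega_\sM^{>0}$;
\item in every local orthonormal frame, $S_\Gamma\coloneqq S+\Gamma$ satisfies
\begin{equation}\label{CME}
D_\sM S_\Gamma+\tfrac12\{S_\Gamma,S_\Gamma\}=0.
\end{equation}
\end{enumerate}
\end{defn}

The operator $D_\fg\coloneqq D_\sM+\{S_\Gamma,\cdot\}$ is globally defined. It preserves the weight filtration by (1) and squares to zero by (2). Thus $B\fg=(\sM,\fg)$ is an $L_\infty$ space, and we use the same symbol for the BV space. All our constructions depend on $S$ and the connections only through $S_\Gamma$. We may therefore change the metric connections freely, absorbing the difference into $S$.

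\subsection{The \Linfty\ algebroid of a BV space}

By \cite[Theorem 1.1]{CJ26}, $B\fg$ corresponds to a transitive $L_\infty$ algebroid $\sL$ over $\sM$, with $\sL[1]^\vee=\Gr^1\CE(\fg)$. Its fiber at $z\in Z$ is the complex
\[
\sL_z=\Bigl(T_M\oplus V_{-1}\xrightarrow{\ l^0\ }E_1\oplus V_0\xrightarrow{\ l^1\ }E_2\oplus V_1\xrightarrow{\ l^2\ }E_3\oplus V_2\longrightarrow\cdots\Bigr)_z ,
\]
starting in degree $0$, whose differential is the linear part of $D_\fg$. We write $\sL^0,\sL^1,\dots$ for the vector bundles on $M$ appearing here. The complex $\sL_z$ is the mapping fiber of the Kodaira--Spencer map $\sT_{\sM,z}\to V_z$ given by the curvature of $\fg$.

\begin{defn}
A BV space is \emph{admissible of rank $r$} if $\dim H^0(\sL_z)-\dim H^1(\sL_z)=r$ for all $z\in Z$. Equivalently,
\[
K\coloneqq\ker l^1\subset\sL^1|_Z
\]
is a vector bundle of rank $\rk\sL^0-r$. An \emph{orientation} of $B\fg$ is an orientation of $\sL^0|_Z\oplus K$.

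An admissible BV space is \emph{versal} if $H^1(\sL_z)=0$ for all $z\in Z$.
\end{defn}

Versality says that the Kodaira--Spencer map is surjective on infinitesimal deformations and injective on obstructions. By semicontinuity of ranks, this condition alone forces $r$ to be locally constant.

\begin{exmp}[Cohomological theories]\label{cohft}
Take $V=0$ and $S=0$. Then $\CE(\fg)=\wOmega_\sM$ and $\sL=\sT_\sM$. If $E=E_1$, this BV space is admissible, and $r$ is the virtual dimension of $\sM$. It is versal only if $s$ is transverse to the zero section.
\end{exmp}

\begin{exmp}[Gauge theories]\label{gauge}
Let a Lie algebra $\fh$ act on a Riemannian manifold $X$, and let $S_0$ be an invariant function. Take $M=X$, $V_0=T_X$, and $V_{-1}=X\times\fh$. Let $\varphi(x,y)=\exp_x(y)$, and let $\delta$ be the Chevalley--Eilenberg differential on $C^\infty(X)[c]$.

In a local frame, there is a unique $\Omega_X$-linear derivation $Y$ of $\Omega_X[[y]][c]$ with $(\mathrm d+Y)\varphi^*=\varphi^*\delta$. Let $h_Y$ be its Hamiltonian, linear in $(y^+,c^+)$. Since $(\mathrm d+Y)^2=0$ and $\delta S_0=0$, the function
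\[
S^\circ=\varphi^*S_0+h_Y
\]
solves \eqref{CME} over $X$. It violates condition (1), because its term linear in $y$ is $\mathrm dS_0$.

To repair this, let $\sM$ have $E_1=V_1$ and $E_2=V_2$, with coordinates $\theta=(\theta_1,\theta_2)$ corresponding to $(y^+,c^+)$. Define $Q_\sM\theta$ by evaluating $\{S^\circ,(y^+,c^+)\}$ at $y=c=dx=0$ and $(y^+,c^+)=\theta$. Thus $s=\mathrm dS_0$, and $E_1\to E_2$ is the transpose of the action, up to sign. Set
\[
S_\Gamma=S^\circ(y,c,y^++\theta_1,c^++\theta_2)-\lambda,
\]
where $\lambda$ is linear in $(y,c)$ and $\{\lambda,(y^+,c^+)\}=D_\sM\theta$. In \eqref{CME}, the bracket with $\lambda$ cancels the terms in which $D_\sM$ acts on $\theta$. Condition (1) holds by the definition of $Q_\sM$. The differential $D_\fg$ is the conjugate of $D_\sM+\{S^\circ,\cdot\}$ by the translation by $\theta$. Neither it nor the $V$-independent term of $S_\Gamma$ depends on the frame, so $S$ is globally defined.

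The Kodaira--Spencer map identifies $\sT_{\sM,z}$ with the subcomplex $V_0\to V_1\to V_2$ of $V_z$. Hence this BV space is versal of rank $\dim\fh$, whatever the critical set and the stabilizers are.
\end{exmp}

\subsection{The BV complex}

\begin{defn}
The \emph{BV complex} of $B\fg$ is the sheaf $\sB$ of Laurent series in $\hbar^{1/2}$ with coefficients in $\CE(\fg)\otimes\bbC$, equipped with the differential
\[
\DBV\coloneqq D_\fg+\Delta S-i\hbar\Delta .
\]
\end{defn}

By \eqref{conj} and \eqref{CME}, in a local frame one has
\begin{equation}\label{DBV}
\DBV=\ee^{-iS_\Gamma/\hbar}\circ(D_\sM-i\hbar\Delta)\circ\ee^{iS_\Gamma/\hbar},
\end{equation}
so $\DBV^2=0$. A section $O$ of $\sB$ stands for the family of formal half-densities $O\ee^{iS/\hbar}$. In particular, $I=S+\hbar I_1+\hbar^2I_2+\cdots$ solves the differential quantum master equation if and only if $a=\ee^{i(I-S)/\hbar}$ is a cocycle. Multiplication by $a$ then identifies the complex of observables of $I$ with $\sB$.

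\section{The de Rham model}

In this section, we identify the BV complex of an arbitrary BV space with a twisted de Rham complex. We use the language of flat functions from Appendix \ref{sec:flat}.

\subsection{The phase function}

Let $P$ be the total space of $V_0$. On $P$, the pullback of $\sL^1=E_1\oplus V_0$ has the section
\[
u(x,y)\coloneqq(-s(x),y),
\]
whose zero set is $Z\subset M\subset P$. Flatness on $P$ always refers to $u$, and flatness on $M$ refers to $s$.

Locally, the algebra of forms on $\sM$ is freely generated over $\Omega_M$ by $\theta$ and $D_\sM\theta$. There is therefore a unique $\Omega_M$-algebra map to $\Omega_M$ that kills all functions of negative degree and their images under $D_\sM$. It is a chain map, natural in $\sM$. It sends $e$ to $-s$, and the differentials of the remaining coordinates $\theta$ to zero. By Lemma \ref{flat}, it extends to
\[
\res\colon\CE(\fg)\longrightarrow C^\flat_P[dx,c,y^+,c^+],
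\]
which substitutes $u$ for $(e,y)$.

\begin{defn}
The \emph{phase function} $\sigma\in C^\flat_P$ is the value of $\res(S)$ at $dx=c=y^+=c^+=0$. We use the same letter for a real smooth representative.
\end{defn}

Since $S_\Gamma$ has degree $0$, every term of $\res(S_\Gamma)-\sigma$ contains an antifield and a factor $dx$ or $c$. In particular, this difference is nilpotent.

\begin{lem}\label{phase}
The phase function has the following properties.
\begin{enumerate}
\item For each local section $a$ of $\sL^0$, there is a local vector field $\xi_a$ on $P$ such that $\xi_a\sigma$ is flat and $\xi_a(u)=l^0(a)$ along $Z$.
\item If $l^1$ is extended off $Z$ by its expression in local coordinates, then
\[
l^1(u)=(0,\partial_y\sigma)+O(|u|^2).
\]
\item $\mathrm d\sigma$ vanishes on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa$ be the value of $\res(D_\fg y)=\res(\partial_{y^+}S_\Gamma)$ at $y^+=c^+=0$. It is linear in $(dx,c)$. Applying $\res$ to \eqref{CME} and setting the antifields to zero gives
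\[
(dx\cdot\partial_x+\kappa\cdot\partial_y)\,\sigma=0
\]
modulo flat functions. Let $\xi_a$ be a smooth representative of the vector field obtained by substituting $a$ for $(dx,c)$. Along $Z$, the linear parts of $D_\fg e$ and $D_\fg y$ are $-\mathrm ds$ and $\kappa$. This proves (1).

The $E_2$-component of $l^1$ is, up to sign, the map $E_1\to E_2$ given by $Q_\sM$. It kills $s$ because $Q_\sM^2=0$. The $V_1$-component is the part of $D_\fg y^+=\partial_yS_\Gamma$ linear in $(e,y)$. The part of weight $0$ vanishes by condition (1) of Definition \ref{BVspace}. Substituting $u$ for $(e,y)$ proves (2).

By (2), $\partial_y\sigma=0$ on $Z$. The $\xi_a$ and the vertical vectors span $T_P$, so (3) follows from (1).
\end{proof}

\subsection{The comparison map}

For a section $O$ of $\sB$, define in a local orthonormal frame
\begin{equation}\label{Phi}
\Phi(O)\coloneqq\int\exp\Bigl(\frac i\hbar\bigl(dy\cdot y^++\res(S_\Gamma)-\sigma\bigr)\Bigr)\res(O)\Big|_{c^+=0}\;Dc\,Dy^+ .
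\end{equation}
The Berezin integral is left linear over forms, and is normalized by
\[
\int \ee^{\frac i\hbar dy\cdot y^+}c^1\cdots c^k\;Dc\,Dy^+=dy^1\cdots dy^n .
\]
At $c^+=0$, the sum $dy\cdot y^++\Gamma$ is the pairing of $y^+$ with the covariant differential of $y$. Hence $\Phi(O)$ is a globally defined form on $P$, modulo flat forms, with coefficients in $\ori(V_0)\otimes\ori(V_{-1})$. Its degree is $|O|+n-k$. We write $dR(P,\sigma)$ for the twisted de Rham complex with these coefficients.

\begin{thm}\label{model}
For every BV space, the map
\[
\Phi\colon\sB\longrightarrow dR(P,\sigma)[n-k]
\]
is a quasi-isomorphism of complexes of sheaves on $M$.
\end{thm}

\begin{proof}
We work on a coordinate chart over which $E$ and $V$ are trivialized, and factor $\Phi$ into three quasi-isomorphisms. In the first two steps we use power series in $\hbar^{1/2}$, and invert $\hbar$ afterwards.

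\emph{Step 1.} The series all of whose coefficients in $C^\infty_M$ are flat form a subcomplex. We claim that it is acyclic. Give $\hbar$ weight $3$, so that $\hbar\Delta$ raises the weight. The element $\Delta S$ has degree $1$ and hence positive weight. The associated graded differential is therefore $\Gr\,D_\fg$, which makes the associated graded space a dg $\sO_\sM$-module. Put
\[
\vartheta=|s|^{-2}\sum_\alpha s^\alpha\theta^\alpha,
\]
where the sum runs over the coordinates of degree $-1$. By Lemma \ref{flat}, multiplication by $\vartheta$ is defined on elements with flat coefficients. It is a contraction, since $Q_\sM\vartheta=1$. The filtration is complete, so the claim follows. We may thus replace $C^\infty_M[[e,y]]$ by $C^\flat_M[[e,y]]$.

\emph{Step 2.} By Lemma \ref{flat}, $C^\flat_M[[e,y]]$ is the algebra of smooth functions of $(x,e,y)$ modulo those that are flat with respect to $(s,e,y)$. The substitution $q=e+s$ preserves this notion of flatness, so
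\[
C^\flat_M[[e,y]]=C^\flat_M[[q,y]]=C^\flat_P[[q]].
\]
Note that $q^\alpha=D_\sM\theta^\alpha$. For the coordinates of degree at most $-2$, replacing $\mathrm d\theta$ by $D_\sM\theta$ is an invertible polynomial substitution. Our algebra is therefore
\[
C^\flat_P[dx,c,y^+,c^+][[\theta,D_\sM\theta]],
\]
and $\res$ is the quotient by the ideal $(\theta,D_\sM\theta)$. Since $\DBV-D_\sM$ is $\wOmega_\sM$-linear, the powers of this ideal form a complete filtration by subcomplexes. The $p$-th graded piece is the tensor product of the quotient complex with the polynomials of degree $p$ in $\theta$ and $D_\sM\theta$. It is acyclic for $p>0$. Thus $\res$ is a quasi-isomorphism.

\emph{Step 3.} The factor $\exp\frac i\hbar(\res(S_\Gamma)-\sigma)$ is an invertible polynomial in $\hbar^{-1}$. By \eqref{DBV}, multiplication by it transforms the differential into
\[
\ee^{-i\sigma/\hbar}\circ\bigl(dx\cdot\partial_x-i\hbar\,\partial_y\cdot\partial_{y^+}\bigr)\circ\ee^{i\sigma/\hbar}+i\hbar\,\partial_c\cdot\partial_{c^+}.
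\]
The odd Fourier transform in $y^+$ is an isomorphism, and it turns $-i\hbar\,\partial_{y^+}$ into multiplication by $dy$. Our complex thus becomes the tensor product of $dR(P,\sigma)[n]$ with $(\bbK[c,c^+],\,i\hbar\,\partial_c\cdot\partial_{c^+})$. The cohomology of the second factor is spanned by $c^1\cdots c^k$, as one checks for $k=1$ and extends by the K\"unneth formula. Setting $c^+=0$ and integrating over $c$ is a chain map that is nonzero on this class. The composition of the three steps is $\Phi$.
\end{proof}

All the sheaves involved are soft, and $M$ has finite dimension. Hence $\Ph\!i$ also induces isomorphisms on cohomology with compact or arbitrary supports. In particular, $H^\bullet_c(M;\sB)=H^\bullet(M;\sB)$ when $Z$ is compact.

\section{The global integral}

In this section, we construct the integral of an admissible BV space and prove its invariance. The analytic facts we need are collected in Appendix \ref{sec:osc}. We freely replace $M$ and $P$ by neighborhoods of $Z$.

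\subsection{Gauges}

Let $B\fg$ be admissible of rank $r$.

\begin{defn}
A \emph{gauge} is a Euclidean vector bundle $J$ on $M$ with a metric connection, together with a bundle map $\ell\colon\sL^1\to J$ that restricts to an isomorphism $K\to J|_Z$. Its \emph{gauge function} is the section $\gamma\coloneqq\ell(u)$ of $J$ over $P$.
\end{defn}

Gauges exist. To see this, extend $l^1$ to a smooth bundle map on $M$. Near $Z$, the eigenvectors of $(l^1)^*l^1$ belonging to its $\rk K$ smallest eigenvalues span a smooth subbundle $\widetilde K\subset\sL^1$ extending $K$. The orthogonal projection onto $\widetilde K$ is a gauge.

\begin{lem}\label{estimate}
For every gauge, one has
\[
|u|\lesssim|\partial_y\sigma|+|\gamma| .
\]
In particular, the phase $\sigma+\frac i2|\gamma|^2$ is localizing in the sense of Definition \ref{loc}.
\end{lem}

\begin{proof}
At a point of $Z$, the map $(l^1,\ell)\colon\sL^1\to\sL^2\oplus J$ is injective. It is therefore bounded below on a neighborhood of that point. By Lemma \ref{phase}(2),
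\[
|u|\lesssim|l^1(u)|+|\ell(u)|\lesssim|\partial_y\sigma|+|\gamma|+|u|^2 .
\]
Near $Z$, the last term can be absorbed into the left-hand side. Since $\sigma$ is real, the phase $\Psi=\sigma+\frac i2|\gamma|^2$ satisfies $|\mathrm d\Psi|^2+\Imag\Psi\ge|\partial_y\sigma|^2+\frac12|\gamma|^2$.
\end{proof}

\subsection{The construction}

Fix an orientation of $B\fg$. Let $O$ be a section of $\sB$ of degree $r$ whose support meets $Z$ in a compact set. We define
\begin{equation}\label{formula}
\int_{B\fg}O\coloneqq\int_P\Phi(O)\wedge\Theta_\hbar(\gamma)\,\ee^{i\sigma/\hbar}\ \in\bbA ,
\end{equation}
where $\Theta_\hbar(\gamma)$ is the Mathai--Quillen form of the gauge function. The integrand has degree
\[
(r+n-k)+(\dim M+k-r)=\dim P.
\]
Its coefficients lie in $\ori(V_0)\otimes\ori(V_{-1})\otimes\ori(J)$, which the orientation identifies with $\ori(T_P)$. The Gaussian factor of $\Theta_\hbar(\gamma)$ combines with $\ee^{i\sigma/\hbar}$ into the localizing phase of Lemma \ref{estimate}. Thus \eqref{formula} is well defined by Proposition \ref{osc}, although $\Phi(O)$ and $\sigma$ are only formal series.

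\begin{thm}\label{integral}
The expression \eqref{formula} vanishes on coboundaries, and its value on a cocycle does not depend on the gauge. It defines a $\bbK$-linear map
\[
\int_{B\fg}\colon H^r_c(M;\sB)\longrightarrow\bbA ,
\]
which commutes with extension by zero from open subsets of $M$.
\end{thm}

\begin{proof}
The map $\Phi$ is a chain map and $\Theta_\hbar(\gamma)$ is closed. The first assertion thus follows from Stokes' theorem.

Let $(J_0,\ell_0)$ and $(J_1,\ell_1)$ be two gauges. Near $Z$, we use $\ell_j|_{\widetilde K}$ to identify $J_j$ with $\widetilde K$. Both $\ell_j$ then restrict to the identity on $\widetilde K$, and so does $\ell_\tau=(1-\tau)\ell_0+\tau\ell_1$. Interpolate the metrics linearly, and choose a metric connection over $M\times[0,1]$ that restricts to the given ones at the two ends. The section $\ell_\tau(u)$ over $P\times[0,1]$ has a closed Mathai--Quillen form, and the estimate of Lemma \ref{estimate} is uniform in $\tau$. Corollary \ref{stokes} shows that the two integrals of a cocycle agree. The last assertion is clear from \eqref{formula}.
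\end{proof}

Suppose that $Z$ is compact and $r=0$. The \emph{global partition function} of a solution $I$ of the differential quantum master equation is then $\int_{B\fg}\ee^{i(I-S)/\hbar}$. When $r>0$, the partition function is obtained by inserting a class of degree $r$ that represents the measure along the fibers of the atlas; see Proposition \ref{normal}.

\begin{exmp}\label{virtual}
In Example \ref{cohft}, suppose that $E=E_1$ and that $Z$ is compact. A closed $r$-form $\beta$ on $M$ is a cocycle of $\sB$. For the gauge $J=E$, $\ell=-\mathrm{id}$, formula \eqref{formula} is the integral of $\beta\wedge\Theta_\hbar(s)$ over a neighborhood of $Z$. Since $\Theta_\hbar(s)$ is the pullback of a Thom form,
\[
\int_{B\fg}\beta=\bigl\langle\beta,[\sM]^{\mathrm{vir}}\bigr\rangle ,
\]
where $[\sM]^{\mathrm{vir}}$ is the localized Euler class of $(E,s)$.
\end{exmp}

\subsection{Solving part of a gauge}

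The following lemma is the common step in the remaining invariance results and in Section \ref{sec:versal}.

\begin{lem}\label{restrict}
Suppose that a gauge splits as $(J,\ell)=(J'\oplus J'',(\ell',\ell''))$, compatibly with the metric and the connection, and that $\ell''\circ l^0$ is surjective along $Z$. Write $\gamma=(\gamma',\gamma'')$. Then:
\begin{enumerate}
\item $P''\coloneqq\{\gamma''=0\}$ is a submanifold near $Z$, and the restriction map $dR(P,\sigma)\to dR(P'',\sigma)$ is a quasi-isomorphism;
\item the phase $\sigma+\frac i2|\gamma'|^2$ is localizing on $P''$;
\item for every cocycle $O$ as in \eqref{formula},
\[
\int_{B\fg}O=\int_{P''}\Phi(O)\wedge\Theta_\hbar(\gamma')\,\ee^{i\sigma/\hbar}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{phase}(1), $\xi_a(\gamma'')=\ell''(l^0(a))$ along $Z$. Hence $\gamma''$ is transverse to the zero section, and near each point of $Z$ some of the vector fields $\xi_a$, say $\xi_1,\dots,\xi_b$, form a frame of the normal bundle of $P''$.

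In any tubular neighborhood $\pi\colon P\to P''$ with fiber coordinate $t$, we have $|\gamma''|\asymp|t|$ and $|u-\pi^*u|\lesssim|t|$. Since $|\gamma''|\lesssim|u|$, it follows that
\begin{equation}\label{tube}
|u|\asymp|\pi^*u|+|t| .
\end{equation}
Locally, choose the tubular neighborhood given by the time-one flows of the vector fields $\sum t_j\xi_j$. The radial derivative of $\sigma$ is then flat. By Lemma \ref{poincare}, $\sigma-\pi^*\sigma$ is flat, and (1) holds.

Since each $\xi_j\sigma$ is flat, on $P''$ we have $|\mathrm d\sigma|\lesssim|\mathrm d(\sigma|_{P''})|+|u|^2$. Together with Lemma \ref{estimate}, this gives
\begin{equation}\label{estP}
|u|\lesssim|\mathrm d(\sigma|_{P''})|+|\gamma'|\qquad\text{on }P'',
\end{equation}
which proves (2).

For (3), choose a global tubular neighborhood, and let $h\colon P\times[0,1]\to P$ scale the fibers: $h_\tau(p,t)=(p,\tau t)$. By \eqref{tube}, $h^*$ preserves flatness. The form
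\[
h^*\bigl(\Phi(O)\wedge\Theta_\hbar(\gamma')\,\ee^{i\sigma/\hbar}\bigr)\wedge\Theta_\hbar(\gamma'')
\]
is closed modulo flat forms, and its phase is
\[
\Psi_\tau=h_\tau^*\bigl(\sigma+\tfrac i2|\gamma'|^2\bigr)+\tfrac i2|\gamma''|^2 .
\]
The derivatives of $h_\tau^*\sigma$ along $P''$, and the section $h_\tau^*\gamma'$, differ from their values at $t=0$ by $O(|t|)$. Moreover, $|t|^2\lesssim\Imag\Psi_\tau$. By \eqref{tube} and \eqref{estP}, the phase $\Psi_\tau$ is localizing uniformly in $\tau$. Corollary \ref{stokes} now equates the integrals at $\tau=1$ and $\tau=0$. The first is \eqref{formula}. In the second, only $\Theta_\hbar(\gamma'')$ depends on $t$, and its fiber integral is $1+O(\hbar^\infty)$.
\end{proof}

\subsection{Invariance}

In each statement below, the orientations of the BV spaces being compared determine one another. We match them by the rule for which Stokes' theorem and fiber integration introduce no sign.

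Let $t\colon M\to\R$ be a submersion. Its level sets are the bodies of dg submanifolds $\sM_\tau\subset\sM$. A BV space over $\sM$ restricts to BV spaces $B\fg_\tau$, and we call it a \emph{deformation}. When $\sM$ is a product with $\R$, this is the usual description of a change of gauge fixing: the master equation is extended to forms on the space of choices.

\begin{thm}\label{deform}
Let $B\fg$ be oriented and admissible of rank $r+1$. Let $O$ be a cocycle of degree $r$ whose support meets $Z\cap t^{-1}[0,1]$ in a compact set. Then
\[
\int_{B\fg_0}O|_{\sM_0}=\int_{B\fg_1}O|_{\sM_1}.
\]
\end{thm}

\begin{proof}
Restriction to $\sM_\tau$ changes the complex $\sL_z$ only in degree $0$. Each $B\fg_\tau$ is thus admissible of rank $r$, and a gauge for $B\fg$ restricts to a gauge for $B\fg_\tau$. Lemma \ref{estimate} involves only derivatives in $y$, which are tangent to the level sets of $t$. Hence Corollary \ref{stokes} applies to the integrand of \eqref{formula}.
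\end{proof}

\begin{exmp}\label{sharp}
Admissibility of the deformation cannot be dropped. Let $M=\R$ with coordinate $t$, let $V=0$, and let $\sM$ have coordinates $\theta_1,\theta_2$ of degrees $-1,-2$, with
\[
Q_\sM\theta_1=a(t),\qquad Q_\sM\theta_2=b(t)\,\theta_1 .
\]
Here $a$ and $b$ have disjoint supports, and $b(0)=a(1)=1$. Both $B\fg_0$ and $B\fg_1$ are admissible of rank $0$. The first base is weakly equivalent to a point, and the second has no classical points. The integrals of the cocycle $1$ are $\pm1$ and $0$.
\end{exmp}

Next, let $f\colon\sM'\to\sM$ be a weak equivalence of dg manifolds. It induces a homeomorphism of classical loci, since $Z$ is the real spectrum of $H^0(\sO_\sM(M))$. It also induces quasi-isomorphisms of tangent complexes \cite[Section 2]{CJ26}. The pair $(f^*V,f^*S)$ is a BV space $Bf^*\fg$ over $\sM'$, and its complexes $\sL'_z$ are quasi-isomorphic to those of $B\fg$. In particular, it is admissible of rank $r$ whenever $B\fg$ is.

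\begin{thm}\label{base}
For every cocycle $O$ as in \eqref{formula}, one has $\int_{Bf^*\fg}f^*O=\int_{B\fg}O$.
\end{thm}

\begin{proof}
Dg manifolds form a category of fibrant objects whose fibrations are the submersions \cite{BLX20,Car23}. By Brown's factorization lemma \cite{Bro73}, $f$ is the composite of a section of a trivial fibration and a trivial fibration. It suffices to treat these two cases. Note that $\sigma$ and $\Phi$ commute with pullback, because $\res$ is natural.

Let $q\colon\widetilde\sM\to\sN_0$ be a trivial fibration of dg manifolds, and let $J''\subset T_{\widetilde M}$ be its vertical tangent bundle. We write $\tilde s$ and $\widetilde E$ for the data of $\widetilde\sM$. At classical points, the kernel of the tangent map $q_*$ is acyclic. Hence $\mathrm d\tilde s$ maps $J''$ isomorphically onto the cocycles of degree $1$ of this kernel. Choose $\ell''\colon\widetilde E_1\to J''$ such that $\ell''\circ\mathrm d\tilde s$ is invertible on $J''$ along the classical locus, and extend it by zero on $V_0$.

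Suppose first that $f=q$. The map $K'\to K$ is surjective with kernel $l^0(J'')$. Given a gauge $\ell$ for $B\fg$, the pair $(\ell\circ q_*,\ell'')$ is therefore a gauge for $Bf^*\fg$, and Lemma \ref{restrict} applies to it. The projection $P''\to P$ is a local diffeomorphism along the classical locus and a homeomorphism on it. It is thus a diffeomorphism between neighborhoods of the classical loci. It also matches the two notions of flatness. Indeed, $q_*\tilde s=q^*s$, the map $(q_*,\ell'',\widetilde E_1\to\widetilde E_2)$ is injective on $\widetilde E_1$, and its last two components kill $\tilde s$ on $P''$. Lemma \ref{restrict}(3) gives the claim.

Now suppose that $f$ is a section of $q$, so that $\widetilde\sM=\sM$. Along $M'$, we have $E_1=f_*E_1'\oplus\ker q_*$, so we may choose $\ell''$ to vanish on $f_*E'_1$. The cokernel of $\sL'_z\to\sL_z$ is the acyclic complex $\ker q_*$, whence $K=K'\oplus l^0(J'')$. Extend a gauge $\ell'$ for $Bf^*\fg$ arbitrarily to $\sL^1$ near $Z$. On $K$, the pair $(\ell',\ell'')$ is triangular with invertible diagonal, so it is a gauge for $B\fg$. The submanifold $P''$ contains $P'$ and has the same dimension, so the two agree near $Z$. Lemma \ref{restrict}(3) again gives the claim.
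\end{proof}

Finally, we compare different choices of residual fields. Suppose given orthogonal and parallel splittings
\[
V_0=V_0'\oplus W_1\oplus W_2,\qquad V_{-1}=V'_{-1}\oplus W_3,
\]
with coordinates $y=(y',w_1,w_2)$ and $c=(c',w_3)$. Assume that the component $W_1\to W_1^\vee$ of $l^1$ and the component $W_3\to W_2$ of $l^0$ are invertible along $Z$. Then $S$ has nondegenerate Hessian on the Lagrangian subbundle
\[
L=\{w_2=w_1^+=w_3^+=0\}
\]
of the complement of $V'$. Near $Z$, the formal stationary phase expansion defines the \emph{BV pushforward}
\[
\int_LO\,\ee^{iS/\hbar}=\Pi(O)\,\ee^{iS'/\hbar},
\]
where $S'$ is the formal critical value of $S$ on $L$ \cite{CM10,CMR18,CM26}. The measure on $L$ is $dw_1$ times the quotient of the Berezin measures in \eqref{Phi} for $V$ and $V'$. By the BV Stokes theorem, $(V',S')$ is a BV space $B\fg'$, and $\Pi\colon\sB\to\sB'$ is a chain map.

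The quadratic part of $S'$ is a Schur complement. Hence $\sL'_z$ is obtained from $\sL_z$ by Gaussian elimination of the isomorphisms $W_3\to W_2$, $W_1\to W_1^\vee$, and $W_2^\vee\to W_3^\vee$. In particular, $B\fg'$ is admissible of rank $r$ whenever $B\fg$ is.

\begin{thm}\label{push}
For every cocycle $O$ as in \eqref{formula}, one has $\int_{B\fg'}\Pi(O)=\int_{B\fg}O$.
\end{thm}

\begin{proof}
By the elimination just described, $K$ is the direct sum of $l^0(W_3)$ and $K\cap\{w_2=0\}$, and forgetting $w_1$ maps the latter isomorphically onto $K'$. If $\ell'$ is a gauge for $B\fg'$, then
\[
\ell(e,y)=\bigl(\ell'(e,y'),\,w_2\bigr)
\]
is thus a gauge for $B\fg$. Lemma \ref{restrict} applies with $J''=W_2$, and gives
\[
\int_{B\fg}O=\int_{P'}\Bigl(\int_{W_1}\Phi(O)\,\ee^{i\sigma/\hbar}\Big|_{w_2=0}\Bigr)\wedge\Theta_\hbar(\gamma').
\]
In the inner integral, $\sigma$ has a nondegenerate critical point $w_1=O(|u'|)$. The stationary phase theorem with parameters \cite[Theorem 7.7.6]{Hor90} gives an expansion that is uniform on compact subsets of $P'$. Modulo flat forms on $P'$, this expansion depends only on the Taylor series of the integrand in $w_1$, so it agrees with the formal one.

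We now read off the inner integral from \eqref{Phi}. Restricting to $w_2=0$ removes the term $dw_2\cdot w_2^+$ from the exponent, and leaves a Berezin integral over $w_2^+$. Taking the top component in $dw_1$ sets $w_1^+=0$. The variable $w_3^+$ is set to zero, and $w_3$ is integrated. Together with the integral over $w_1$, these operations are the integral over $L$. The remaining operations in \eqref{Phi} are those that define $\Phi'$.

The formal stationary phase expansion commutes with the continuous homomorphism $\res$ and with Berezin integration in other variables. It is also unchanged when a nilpotent summand of the phase is moved into the amplitude. The inner integral is therefore $\Phi'(\Pi(O))\,\ee^{i\sigma'/\hbar}$, which completes the proof.
\end{proof}

\section{Versal families}\label{sec:versal}

In this section, we reduce versal BV spaces to finite-dimensional oscillatory integrals. We then deduce asymptotic expansions and a gluing theorem.

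\subsection{Finite-dimensional reduction}

\begin{thm}\label{reduction}
Let $B\fg$ be oriented and versal of rank $r$, and choose a gauge. Near $Z$, the set $N\coloneqq\{\gamma=0\}$ is a submanifold of $P$ of dimension $n-k+r$, and the critical set of $\sigma|_N$ is $Z$. The map
\[
\sB\longrightarrow dR(N,\sigma)[\dim N-r],\qquad O\longmapsto\Phi(O)|_N,
\]
is a quasi-isomorphism, where the forms on $N$ have coefficients in $\ori(T_N)$. For every cocycle $O$ as in \eqref{formula},
\[
\int_{B\fg}O=\int_N\Phi(O)\,\ee^{i\sigma/\hbar}.
\]
\end{thm}

\begin{proof}
By versality, $l^0$ maps $\sL^0$ onto $K$. Lemma \ref{restrict} therefore applies with $J'=0$, and we combine it with Theorem \ref{model}. The statement on the critical set follows from Lemma \ref{phase}(3) and \eqref{estP}.
\end{proof}

\begin{cor}\label{top}
For every open $U\subset M$ and every $j>r$, one has $H^j_c(U;\sB)=0$. Moreover, $H^r_c(M;\sB)$ is spanned by the images of the spaces $H^r_c(U_\alpha;\sB)$, for any open cover $\{U_\alpha\}$ of $M$.
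\end{cor}

\begin{proof}
Degree $r$ corresponds to top forms on $N$. These are closed, and can be decomposed by a partition of unity.
\end{proof}

\begin{exmp}
Let $\sM=M$ be an ordinary manifold, let $V_0=T_M$ and $V_{-1}=0$, and suppose that the Kodaira--Spencer map $T_M\to V_0$ is the identity. This is a smooth moduli space with its zero modes. The BV space is versal of rank $0$. For $\ell=\mathrm{id}$ we get $N=M$, and $\sigma|_N$ is locally constant. A solution $a$ of the quantum master equation thus gives the density $\Phi(a)|_{y=0}$ on $M$, whose class determines that of $a$. It is obtained by setting $y=0$ and contracting $y^+$ with $dx$, as in the formula for the global partition function in \cite{MW25}.
\end{exmp}

We now check that the integral has the expected value on finite-dimensional gauge theories. In Example \ref{gauge}, let $\nu$ be a compactly supported density on $X$. Write its pullback to the fibers of $T_X$ under $\varphi$ as $j(x,y)|dy|$, and set
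\[
O_\nu\coloneqq j(x,y)\,c^1\cdots c^k .
\]

\begin{prop}\label{normal}
The element $O_\nu$ is a cocycle, and, for the orientation determined by the basis of $\fh$,
\[
\int_{B\fg}O_\nu=\int_X\nu\,\ee^{iS_0/\hbar}\quad\text{in }\bbA .
\]
\end{prop}

\begin{proof}
Let $Y_0$ be the part of $Y$ that is independent of $c$. Thus $Y_0y=-(\partial_y\varphi)^{-1}\partial_x\varphi\,dx$. The element $O_\nu$ contains no antifields, and it is annihilated by multiplication by $c$. Hence
\[
\DBV O_\nu=\bigl(\mathrm dj+Y_0j+(\operatorname{div}Y_0)\,j\bigr)\,c^1\cdots c^k .
\]
This vanishes, because the density $\varphi^*\nu$ is horizontal for $\mathrm d+Y_0$.

The map $\res$ kills $\theta$ and $\lambda$, so $\res(S_\Gamma)=S^\circ$ and $\sigma=\varphi^*S_0$. Formula \eqref{Phi} gives
\[
\Phi(O_\nu)=j\prod_{\mu=1}^n(dy^\mu-Y_0y^\mu)=\varphi^*\nu .
\]
The bundle $K$ is the image of $l^0$, which is the graph of the Hessian $V_0\to E_1$ of $S_0$. Thus $\ell(e,y)=y$ is a gauge, $N=X$, and Theorem \ref{reduction} applies.
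\end{proof}

In particular, let $\fh$ be the Lie algebra of a compact group $H$ acting on a closed manifold $X$, and let $\nu$ be invariant. The partition function $\operatorname{vol}(H)^{-1}\int_X\nu\,\ee^{iS_0/\hbar}$ of the quotient stack is then the integral of $O_\nu/\operatorname{vol}(H)$. It is determined by the perturbative data over the derived critical locus, with no hypothesis on $S_0$ or on the stabilizers.

\begin{exmp}\label{flatex}
The derived structure of the base is essential. For $\mu>0$, consider $S_0=\exp(-\mu/x^2)$ on $\R$. The only critical point is the origin, and the Taylor series there vanishes for every $\mu$. Let $a$ have small support, with $a(0)=1$, and put $x_\hbar=(\mu/\log\hbar^{-1})^{1/2}$. For $\varepsilon>0$, the function $S_0/\hbar$ tends uniformly to $0$ on $|x|<(1-\varepsilon)x_\hbar$. An integration by parts bounds the contribution of $|x|>(1+\varepsilon)x_\hbar$ by a positive power of $\hbar$. Hence
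\[
\int a\,\ee^{iS_0/\hbar}\,dx\sim2\bigl(\mu/\log\hbar^{-1}\bigr)^{1/2}.
\]
The family over the set of classical solutions does not determine even this leading term. By Proposition \ref{normal}, the family over the dg manifold determines the integral modulo $O(\hbar^\infty)$.
\end{exmp}

\subsection{Asymptotic expansions}

We call a BV space \emph{analytic} if, near each point of $Z$, there are coordinates and frames in which $s$ and the terms of $S$ of weight at most $2$ have real analytic coefficients. No condition is imposed on the terms of higher weight or on the quantum corrections.

\begin{thm}\label{expansion}
Let $B\fg$ be oriented, versal, and analytic. For every $O\in H^r_c(M;\sB)$, there are a finite set $C\subset\sigma(Z)$ and an integer $q\ge1$ such that
\[
\int_{B\fg}O\sim\sum_{v\in C}\ee^{iv/\hbar}\sum_{\substack{\alpha\in\frac1q\mathbb Z\\ \alpha\gg-\infty}}\ \sum_{j=0}^{\dim N}a_{v,\alpha,j}\,\hbar^\alpha(\log\hbar)^j .
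\]
\end{thm}

\begin{proof}
By Corollary \ref{top}, we may assume that $O$ is supported in an arbitrarily small neighborhood of a point $z\in Z$. There we may choose a gauge with constant coefficients in the analytic frames, so that $N$ is analytic. On $N$, write $\sigma=\sigma_2+\rho$, where $\sigma_2$ comes from the terms of weight at most $2$ and $\rho=O(|u|^3)$. The function $\sigma_2$ is analytic. It is also localizing, because $\mathrm d\rho=O(|u|^2)$.

By Proposition \ref{osc}, we may cut off the integral to the region $|u|\lesssim\hbar^{2/5}$, on which $\rho/\hbar=O(\hbar^{1/5})$. We expand $\ee^{i\rho/\hbar}$ there, and remove the cutoff from each term. For a smooth density $\beta$, this gives
\[
\int_N\beta\,\ee^{i\sigma/\hbar}=\sum_{p<m}\frac{i^p}{p!\,\hbar^p}\int_N\rho^p\beta\,\ee^{i\sigma_2/\hbar}+O(\hbar^{m/5}),
\]
and the $p$-th term is $O(\hbar^{p/5})$. An oscillatory integral with analytic phase and smooth amplitude supported near $z$ has an expansion of the stated form. The neighborhood of $z$ and the denominator $q$ depend only on the phase \cite{Mal74,AGV88}. Summing over $p$ and over the coefficients of $\Phi(O)$ proves the theorem.
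\end{proof}

\subsection{Gluing}

In a field theory, the residual fields are typically the modes below a spectral cutoff. As the background varies, eigenvalues may cross any given cutoff. The bundle $V$ is then defined only locally on the moduli space, and different choices are related by BV pushforwards; compare the realizations of \cite{CMR18}. We now show that this is enough.

Let $\sF$ be a complex of soft sheaves of $\bbK$-vector spaces on $M$, which plays the role of the complex of observables of the full theory. A \emph{chart} of rank $r$ over an open set $U$ consists of an oriented versal BV space of rank $r$ over $\sM|_U$ and a quasi-isomorphism $\sF|_U\to\sB$. Two charts over $U$ are \emph{adjacent} in either of the following cases:
\begin{itemize}
\item one is obtained from the other by a BV pushforward, up to chain homotopy;
\item they are the restrictions to $t=0$ and $t=1$ of an oriented admissible BV space over $\sM|_U\times\R$ and a chain map from $\sF|_U$ to the direct image of its BV complex.
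\end{itemize}

\begin{defn}
An \emph{effective atlas} of rank $r$ for $\sF$ is a family of charts of rank $r$ covering $M$, such that any two of them are connected by a finite chain of adjacent charts near each point of $Z$ in their common domain.
\end{defn}

\begin{thm}\label{gluing}
Given an effective atlas, there is a unique $\bbK$-linear map
\[
\int\colon H^r_c(M;\sF)\longrightarrow\bbA
\]
that restricts to $\int_{B\fg}$ on each chart.
\end{thm}

\begin{proof}
Write $H^j(U)=H^j_c(U;\sF)$. This commutes with increasing unions, and there is a Mayer--Vietoris sequence
\[
H^j(U\cap U')\longrightarrow H^j(U)\oplus H^j(U')\longrightarrow H^j(U\cup U')\longrightarrow H^{j+1}(U\cap U').
\]
By Corollary \ref{top} and induction on the number of charts needed to cover $U$, we get $H^j(U)=0$ for all $j>r$ and all $U$. Hence $U\mapsto H^r(U)$ is a cosheaf, and the linear maps $H^r(U)\to\bbA$ form a sheaf on $M$. By Theorem \ref{model}, this sheaf vanishes off $Z$.

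Each chart gives a local section of this sheaf. By Theorems \ref{deform} and \ref{push}, adjacent charts give the same section. The sections given by the atlas therefore agree on overlaps, and glue uniquely.
\end{proof}

When $Z$ is compact, Theorem \ref{gluing} assigns an element of $\bbA$ to every global cocycle of degree $r$. If the charts are analytic, this element has an expansion as in Theorem \ref{expansion}.

\appendix

\section{Flat functions}\label{sec:flat}

In this appendix, we collect the facts about flat functions used above. Let $Y$ be a manifold, let $u$ be a section of a Euclidean vector bundle on $Y$, and let $Z$ be its zero set.

\begin{defn}
A smooth function $a$ is \emph{flat} (with respect to $u$) if, in local coordinates, $|\partial^\alpha a|\lesssim|u|^m$ for all $\alpha$ and $m$. We write $C^\flat_Y$ for the sheaf of smooth functions modulo flat ones, and $\Omega^\flat_Y$ for the corresponding sheaf of forms.

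For $\sigma\in C^\flat_Y$, the \emph{twisted de Rham complex} $dR(Y,\sigma)$ is the sheaf of Laurent series in $\hbar^{1/2}$ with coefficients in $\Omega_Y^\flat\otimes\bbC$, with differential $\mathrm d+\frac i\hbar\,\mathrm d\sigma\wedge$.
\end{defn}

These sheaves are soft and supported on $Z$. In general, flatness with respect to $u$ is stronger than vanishing to infinite order along $Z$.

\begin{lem}\label{flat}
The following statements hold.
\begin{enumerate}
\item If $a$ is flat, then $a/|u|^2$, extended by zero over $Z$, is smooth and flat.
\item A smooth map $f\colon Y\to Y'$ with $|f^*u'|\lesssim|u|$ pulls flat functions back to flat functions.
\item Equip $Y\times\R^p$ with the section $(u,t)$, where $t$ is the coordinate on $\R^p$. Taylor expansion in $t$ is an isomorphism $C^\flat_{Y\times\R^p}\cong C^\flat_Y[[t]]$.
\item Substituting the components of $u$ for $t$ defines an algebra map $C^\infty_Y[[t]]\to C^\flat_Y$, which obeys the chain rule.
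\end{enumerate}
\end{lem}

\begin{proof}
Off $Z$, every derivative of $a/|u|^2$ is $O(|u|^m)$ for all $m$. Since $|u|\lesssim\operatorname{dist}(\cdot,Z)$, this gives (1). Statement (2) follows from the chain rule. In (3), surjectivity is Borel's lemma. By Taylor's formula, a function is flat with respect to $(u,t)$ if and only if all its Taylor coefficients are flat with respect to $u$, which gives injectivity. Finally, (4) follows by applying (2) and (3) to the graph of $u$.
\end{proof}

\begin{lem}\label{poincare}
Let $\pi\colon Y\to Y''$ be a disc bundle with fiber coordinate $t$, and suppose that $|u|\asymp|\pi^*(u|_{Y''})|+|t|$. If the radial derivative of $\sigma$ is flat, then $\sigma-\pi^*(\sigma|_{Y''})$ is flat, and the restriction map $dR(Y,\sigma)\to dR(Y'',\sigma)$ is a homotopy equivalence.
\end{lem}

\begin{proof}
The hypothesis gives $|u(p,\tau t)|\lesssim|u(p,t)|$ uniformly in $\tau\in[0,1]$. Hence the radial homotopy operator of the Poincar\'e lemma preserves flat forms. Applying it to $\mathrm d\sigma$ proves the first claim. The operator anticommutes with multiplication by $\pi^*\mathrm d(\sigma|_{Y''})$, which proves the second.
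\end{proof}

\section{Oscillatory integrals of formal forms}\label{sec:osc}

In this appendix, we explain how to integrate forms that are known only modulo flat forms. We keep the notation of Appendix \ref{sec:flat}.

Every series in $\bbA$ whose terms vanish to increasing order in $\hbar$ has a unique asymptotic sum. In particular, $\bbA$ is a $\bbK$-algebra.

\begin{defn}\label{loc}
A smooth complex function $\Psi$ on $Y$ is a \emph{localizing phase} if
\[
\Imag\Psi\ge0\qquad\text{and}\qquad|u|^2\lesssim|\mathrm d\Psi|^2+\Imag\Psi .
\]
\end{defn}

We use the following estimate \cite[Theorem 7.7.1]{Hor90}. Let $\Imag\Psi\ge0$, and let $a$ be supported in a fixed compact subset of a coordinate chart, with $|\mathrm d\Psi|^2+\Imag\Psi>0$ on the support of $a$. Then, for every $m$,
\begin{equation}\label{hormander}
\Bigl|\int a\,\ee^{i\Psi/\hbar}\,dx\Bigr|\le C_m\hbar^m\sum_{|\alpha|\le m}\sup|\partial^\alpha a|\,\bigl(|\mathrm d\Psi|^2+\Imag\Psi\bigr)^{|\alpha|/2-m}.
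\end{equation}
The constant $C_m$ is bounded when $\Psi$ stays bounded in $C^{m+1}$.

\begin{prop}\label{osc}
Let $\Psi$ be a localizing phase, and let $\beta$ be a smooth density with compact support in the neighborhood of $Z$ on which the inequalities of Definition \ref{loc} hold. If $\chi\in C_c^\infty(\R)$ equals $1$ near $0$, then
\[
\int_Y\beta\,\ee^{i\Psi/\hbar}=\int_Y\chi\bigl(\hbar^{-4/5}|u|^2\bigr)\,\beta\,\ee^{i\Psi/\hbar}+O(\hbar^\infty).
\]
The class of this integral in $\bbA$ depends only on $\beta$ and $\Psi$ modulo flat terms. These estimates are uniform in compact smooth families that are uniformly localizing.
\end{prop}

\begin{proof}
By a partition of unity, we may work in a chart. Apply \eqref{hormander} to $a=(1-\chi(\hbar^{-4/5}|u|^2))\beta$. We have $|\partial^\alpha a|\le C\hbar^{-2|\alpha|/5}$, and $|\mathrm d\Psi|^2+\Imag\Psi\ge C^{-1}\hbar^{4/5}$ on the support of $a$. The right-hand side of \eqref{hormander} is therefore $O(\hbar^{m/5})$ for every $m$.

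On the support of the cutoff, $|u|\le C\hbar^{2/5}$, so flat functions are $O(\hbar^\infty)$ there. This proves the second claim for $\beta$. It also proves it for $\Psi$, since two localizing phases satisfy $|\ee^{i\Psi/\hbar}-\ee^{i\Psi'/\hbar}|\le|\Psi-\Psi'|/\hbar$.
\end{proof}

A compactly supported density modulo flat densities has a smooth representative supported in any given neighborhood of its support. Proposition \ref{osc} thus defines its integral against $\ee^{i\Psi/\hbar}$ as an element of $\bbA$. Each such integral is $O(1)$, so the definition extends to Laurent series in $\hbar^{1/2}$ by asymptotic summation. Applying the ordinary Stokes theorem to representatives shows that the integral vanishes on the image of $\mathrm d+\frac i\hbar\,\mathrm d\Psi\wedge$.

\begin{cor}\label{stokes}
Let $t\colon Y\to\R$ be a submersion, and suppose that $\Psi$ is localizing on the level sets of $t$, locally uniformly. Let $\beta$ be a Laurent series with coefficients in $\Omega^{\flat}_Y\otimes\ori(T_Y)$, of degree $\dim Y-1$, whose support meets $t^{-1}[0,1]$ in a compact set. If $\mathrm d\beta+\frac i\hbar\,\mathrm d\Psi\wedge\beta=0$, then
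\[
\int_{t=0}\beta\,\ee^{i\Psi/\hbar}=\int_{t=1}\beta\,\ee^{i\Psi/\hbar}\quad\text{in }\bbA .
\]
\end{cor}

\begin{proof}
Truncate $\beta$ at order $\hbar^m$, and choose representatives with compact support in $t^{-1}[0,1]$. By Stokes' theorem, the difference of the two sides is the integral over $t^{-1}[0,1]$ of $\ee^{i\Psi/\hbar}$ times a finite sum of flat forms and a term of size $O(\hbar^{m-1})$. We integrate over the level sets first and apply Proposition \ref{osc}. The difference is then $O(\hbar^{m-1})$, and $m$ is arbitrary.
\end{proof}

Finally, we recall the properties of the Mathai--Quillen form \cite{MQ86}. Let $J$ be a Euclidean vector bundle with a metric connection, and let $\gamma$ be a section. The form $\Theta_\hbar(\gamma)$ is the pullback by $\hbar^{-1/2}\gamma$ of the Gaussian Thom form of $J$.
\begin{itemize}
\item It is closed, has degree $\rk J$, and has coefficients in $\ori(J)$.
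\item It equals $\ee^{-|\gamma|^2/2\hbar}$ times a polynomial in $\hbar^{-1/2}$ with smooth coefficients.
\item It commutes with pullbacks, and is multiplicative for direct sums.
\item If $\gamma$ is transverse to the zero section, its integral over the fibers of a tubular neighborhood of $\{\gamma=0\}$ is $1+O(\hbar^\infty)$, locally uniformly.
\end{itemize}

\end{document}
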